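\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Pathological submeasures, type, and cotype]{Pathological submeasures and groups without representations on spaces of non-trivial type}
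\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi$ be any pathological submeasure and $G$ any topological group. We show that every weakly continuous representation of $L^0(\phi,G)$ on a Banach space of non-trivial type is trivial. For Hilbert spaces this is a theorem of Schneider and Solecki. The assumption on the type cannot be replaced by reflexivity, by cotype~$2$, or by both: we construct a non-zero pathological submeasure whose $L^0$ groups with non-archimedean targets embed into isometry groups of reflexive spaces of cotype~$2$. For non-trivial locally compact $G$, we find the exact range of type and cotype in which triviality holds for all pathological submeasures.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study which Banach spaces can carry a representation of an $L^0$ group over a pathological submeasure.

A topological group is \emph{exotic} if all its continuous unitary representations are trivial. It is \emph{strongly exotic} if the same holds for all its weakly continuous representations by invertible operators on Hilbert spaces. A submeasure is \emph{pathological} if the only measure below it is zero. Herer and Christensen~\cite{HC} linked these notions by proving that $L^0(\phi,\R)$ is exotic for pathological $\phi$. Schneider and Solecki~\cite[Theorem~A]{SS24} then showed that $L^0(\phi,G)$ is strongly exotic for every pathological $\phi$ and every topological group $G$. Their theorem has since been applied to Niemiec's universal groups~\cite{CL}, and further exotic groups have been found among unit groups of rank rings~\cite{ST,Jiang}. These results concern Hilbert spaces. Beyond Hilbert spaces, Megrelishvili~\cite{Meg} proved that the group of increasing homeomorphisms of $[0,1]$ has only trivial isometric representations on reflexive spaces.

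Our first result replaces Hilbert spaces in the theorem of Schneider and Solecki by all spaces of non-trivial Rademacher type, with no further assumption on $\phi$ or $G$. This class contains every superreflexive space, as well as some non-reflexive ones.

\begin{mainthm}[Theorem~\ref{thm:type}]\label{A}
Let $\phi$ be a pathological submeasure and let $G$ be a topological group. Every weakly continuous representation of $L^0(\phi,G)$ on a Banach space of non-trivial type is trivial.
\end{mainthm}

There is also a non-linear version (Theorem~\ref{thm:metric}): a continuous isometric action of $L^0(\phi,G)$ on a metric space is trivial as soon as that space locally embeds uniformly into Banach spaces of non-trivial type.

The proof in~\cite{SS24} diagonalizes an abelian von Neumann algebra, which is not possible in our setting. We use instead an approximation theorem for conditional expectations on product spaces (Theorem~\ref{thm:averaging}). The type inequality handles covers in which each point is missed at most once. A sequence of sparse random graphs reduces a general cover to that case, with summable errors.

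It is natural to ask whether Theorem~\ref{A} holds for all reflexive spaces, or for all spaces of cotype~$2$. One example answers both questions in the negative. Recall that a topological group is \emph{non-archimedean} if its open subgroups form a neighborhood basis at the identity.

\begin{mainthm}[Theorem~\ref{thm:reflexive}]\label{B}
There is a non-zero pathological submeasure $\phi_*$ on the clopen algebra of the Cantor space such that, for every non-archimedean group $G$, the topological group $L^0(\phi_*,G)$ embeds into the linear isometry group of a reflexive Banach space of cotype~$2$.
\end{mainthm}

Thus the Polish group $L^0(\phi_*,\Z/2\Z)$ is representable on a reflexive space of cotype~$2$, but acts trivially on every superreflexive space. Reflexive representability of strongly exotic groups of another kind, namely quotients of $\ell^4$, was studied by Glasner and Weiss~\cite{GW}.

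For locally compact targets, we obtain a complete answer in terms of type and cotype. Every Banach space is understood to have type $1$ and cotype $\infty$.

\begin{mainthm}[Theorem~\ref{thm:range}]\label{C}
Let $G$ be a non-trivial locally compact Hausdorff group and let $1\le p\le 2\le q\le\infty$. The following are equivalent.
\begin{itemize}
\item[(i)] For every pathological submeasure $\phi$, every strongly continuous representation of $L^0(\phi,G)$ on a Banach space of type $p$ and cotype $q$ is trivial.
\item[(ii)] Either $p>1$, or $q=2$ and $G$ is connected.
\end{itemize}
\end{mainthm}

The counterexamples for $p=1$ and $q>2$ do not depend on submeasures. They come from the universality of spaces of finite cotype~\cite{Univ}, and we claim no novelty for that part. We do not decide whether $L^0(\phi,\R)$ has a non-trivial representation on a reflexive space for some pathological $\phi$.

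Section~\ref{sec:l0} collects what we need about $L^0$ groups. Section~\ref{sec:averaging} contains the approximation theorem, from which Theorem~\ref{A} is deduced in Section~\ref{sec:type}. Theorems~\ref{B} and~\ref{C} are proved in Sections~\ref{sec:reflexive} and~\ref{sec:lc}. Appendix~\ref{app} supplies the form of the universality result that we use.

\subsection*{Notation}
We write $[n]=\{1,\dots,n\}$. Banach spaces are real; complex ones may be regarded as real. A \emph{representation} on $X$ is a homomorphism into $\GL(X)$. It is \emph{weakly} (resp., \emph{strongly}) \emph{continuous} if its orbit maps are continuous for the weak (resp., norm) topology of $X$. The group $\Iso(X)$ of surjective linear isometries carries the strong operator topology. A \emph{uniform embedding} is a uniformly continuous injection whose inverse is uniformly continuous on the image.

Throughout, $\xi_1,\xi_2,\dots$ are independent uniform signs. A space $X$ has \emph{type $p$} with constant $T$, respectively \emph{cotype $q$} with constant $C$, if all finite sequences in $X$ satisfy
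\[
\Bigl(\E\Bigl\|\sum_j\xi_jx_j\Bigr\|^p\Bigr)^{1/p}\le T\Bigl(\sum_j\|x_j\|^p\Bigr)^{1/p},
\quad\text{resp.}\quad
\Bigl(\sum_j\|x_j\|^q\Bigr)^{1/q}\le C\,\E\Bigl\|\sum_j\xi_jx_j\Bigr\|.
\]
\emph{Non-trivial type} means type $p$ for some $p>1$.

\section{$L^0$ groups}\label{sec:l0}

By Stone's theorem, we may take every Boolean algebra $\mathcal A$ to be an algebra of subsets of a set $\Omega$. A \emph{submeasure} is a monotone subadditive function $\phi\colon\mathcal A\to[0,\infty)$ with $\phi(\emptyset)=0$. A \emph{measure} is a finitely additive submeasure.

For a topological group $G$, let $S(\phi,G)$ be the group of $\mathcal A$-measurable maps $\Omega\to G$ with finite range. It is a topological group in which the sets
\[
\{a\mid \phi(\{\omega\mid a(\omega)\notin U\})\le\delta\}\qquad(U\text{ an identity neighborhood in }G,\ \delta>0)
\]
form a neighborhood basis at the identity. Its Hausdorff Ra\u{\i}kov completion is $L^0(\phi,G)$; see~\cite[Section~2]{SS24}. The image of $S(\phi,G)$ in $L^0(\phi,G)$ is dense, so it suffices to prove our triviality results for $S(\phi,G)$. We put
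\[
\supp a=\{\omega\mid a(\omega)\ne e\},\qquad V_\delta=\{a\in S(\phi,G)\mid\phi(\supp a)\le\delta\}.
\]
Every identity neighborhood contains some $V_\delta$. If $G$ is discrete, the sets $V_\delta$ are themselves identity neighborhoods.

Pathology enters only through the following result, which goes back to Christensen~\cite{Chr}.

\begin{prop}[{\cite[Theorem~4.7(i)]{SS21}, \cite[Proposition~A.8]{SS24}}]\label{prop:cover}
If $\phi$ is pathological and $\epsilon>0$, then there are $m\ge1$ and $C_1,\dots,C_m\in\mathcal A$ such that $\phi(C_j)\le\epsilon$ for all $j$, and each point of $\Omega$ belongs to $C_j$ for at least $(1-\epsilon)m$ indices $j$.
\end{prop}

In the next lemma, (ii) is the reduction to $\Z$ from~\cite[Section~2]{SS24}, and (iii) is an argument of Banaszczyk~\cite{Ban}.

\begin{lem}\label{lem:basic}
Let $\phi$ be a pathological submeasure and let $G$ be a topological group.
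\begin{itemize}
\item[(i)] For each $\delta>0$ there is $m$ with $V_\delta^m=S(\phi,G)$.
\item[(ii)] For $a\in S(\phi,G)$, the formula $a^h(\omega)=a(\omega)^{h(\omega)}$ defines a continuous homomorphism $h\mapsto a^h$ from $S(\phi,\Z)$ to $S(\phi,G)$. It sends the constant function $\one$ to $a$, and $\supp a^h\subseteq\supp a\cap\supp h$.
\item[(iii)] If $G$ is first-countable, then every weakly continuous representation $\pi$ of $S(\phi,G)$ on a Banach space satisfies $\sup_a\|\pi(a)\|<\infty$.
\end{itemize}
\end{lem}

\begin{proof}
(i) By Proposition~\ref{prop:cover}, $\Omega$ has a finite partition into sets of submeasure at most $\delta$. Factor each function along this partition.

(ii) The algebraic assertions are checked pointwise. Continuity follows from the inclusion of supports.

(iii) If $a_n\to e$, then $\sup_n\|\pi(a_n)\|<\infty$ by the uniform boundedness principle. As $S(\phi,G)$ is first-countable, $\pi$ is therefore bounded on an identity neighborhood. Now apply (i).
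\end{proof}

\section{Averaging over covers}\label{sec:averaging}

In this section, $X$ is a Banach space of type $p>1$ with constant $T$, and $\beta=1-1/p$. Let $I$ be a finite set and let $Z=\prod_{i\in I}Z_i$ be a product of finite probability spaces. For $A\subseteq I$, let $E_A$ be the contraction of $L^p(Z;X)$ that integrates out the coordinates in $A$. In particular, $E_If$ is the mean of $f$.

\begin{thm}\label{thm:averaging}
For every $\eta>0$ there is $\epsilon>0$, depending only on $\eta$, $p$ and $T$, with the following property. Suppose that $C_1,\dots,C_m\subseteq I$, where $m\ge1$, and that each point of $I$ belongs to $C_j$ for at least $(1-\epsilon)m$ indices $j$. Then there is
\[
P\in\conv\{E_A\mid A\subseteq C_j\text{ for some }j\}
\]
with $\|P-E_I\|\le\eta$ in the operator norm of $L^p(Z;X)$.
\end{thm}

For a Hilbert space and $p=2$, one can take $P=\frac1m\sum_jE_{C_j}$, by the orthogonal decomposition behind the variance drop inequality~\cite{MB}. Our proof uses no orthogonality. The idea of regrouping a cover along a sparse bipartite graph comes from Kalton and Roberts~\cite{KR}. The halving of errors in Lemma~\ref{lem:halving} is akin to Pippenger's use of expanders in noisy circuits~\cite{Pip}.

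Call a family $\D$ of subsets of $I$ \emph{hereditary} if it is non-empty and closed under taking subsets. For such a family, put
\[
\Delta(\D)=\min\bigl\{\|P-E_I\|\bigm| P\in\conv\{E_A\mid A\in\D\}\bigr\}.
\]
For $k\ge2$, let $\D^{[k]}$ consist of those $B\subseteq I$ that have pairwise disjoint, possibly empty, subsets $D_1,\dots,D_k$ with $B\setminus D_j\in\D$ for all $j$. This family is again hereditary.

\begin{lem}\label{lem:step}
If $\D$ is hereditary and $k\ge2$, then $\Delta(\D)\le\Delta(\D^{[k]})+4Tk^{-\beta}$.
\end{lem}

\begin{proof}
Let $B\in\D^{[k]}$, as witnessed by $D_1,\dots,D_k$. For $f\in L^p(Z;X)$, put $f_j=E_{B\setminus D_j}f-E_Bf$. Once the coordinates outside $B$ are fixed, $f_j$ depends only on the coordinates in $D_j$ and has mean zero. So the $f_j$ are conditionally independent and centered. Symmetrization and the type inequality give
\[
\Bigl\|\sum_jf_j\Bigr\|_p\le2\Bigl(\E\Bigl\|\sum_j\xi_jf_j\Bigr\|_p^p\Bigr)^{1/p}
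\le2T\Bigl(\sum_j\|f_j\|_p^p\Bigr)^{1/p}\le4Tk^{1/p}\|f\|_p.
\]
Hence $\|E_B-\frac1k\sum_jE_{B\setminus D_j}\|\le4Tk^{-\beta}$. Make this replacement in each term of a convex combination attaining $\Delta(\D^{[k]})$.
\end{proof}

An \emph{$(m,s)$-cover in $\D$} is a sequence $C_1,\dots,C_m\in\D$ such that $|\{j\mid i\notin C_j\}|\le s$ for each $i\in I$.

\begin{lem}\label{lem:halving}
Let $k\ge2$, $s\ge1$ and $m\ge41k^8s$ be integers. If there is an $(m,s)$-cover in a hereditary family $\D$, then there is an $(m,\lfloor s/2\rfloor)$-cover in $(\D^{[k]})^{[k]}$.
\end{lem}

\begin{proof}
Put $\sigma=s/m$ and $t=\lfloor s/2\rfloor+1$, so that $s<2t$. Choose a map $\gamma\colon[m]\times[k]^2\to[m]$ uniformly at random. For $S\subseteq[m]$, call $j\in[m]$ \emph{$S$-bad} if $\gamma(j,u,v)\in S$ for at least four pairs $(u,v)$. If $|S|=s$, these $m$ events are independent, and each has probability at most $k^8\sigma^4$. So the probability that some $S$ of size $s$ has at least $t$ bad indices is at most
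\[
\binom ms\binom mt(k^8\sigma^4)^t
\le\Bigl(\frac{\mathrm e}{\sigma}\Bigr)^{2t}\Bigl(\frac{2\mathrm e}{\sigma}\Bigr)^t(k^8\sigma^4)^t
=(2\mathrm e^3k^8\sigma)^t<1,
\]
because $2\mathrm e^3<41$. We may therefore fix $\gamma$ so that every $S$ with $|S|\le s$ has at most $\lfloor s/2\rfloor$ bad indices.

For $B_1,\dots,B_k\subseteq I$, let $\langle B_1,\dots,B_k\rangle$ be the set $B$ of points that lie outside $B_u$ for at most one index $u$. If all $B_u$ belong to a hereditary family $\mathcal F$, then $B\in\mathcal F^{[k]}$, as witnessed by the sets $B\setminus B_u$. Given an $(m,s)$-cover $C_1,\dots,C_m$ in $\D$, put
\[
B_{j,u}=\langle C_{\gamma(j,u,1)},\dots,C_{\gamma(j,u,k)}\rangle,\qquad
C_j'=\langle B_{j,1},\dots,B_{j,k}\rangle\in(\D^{[k]})^{[k]}.
\]
Let $i\in I$ and $S=\{l\mid i\notin C_l\}$. If $i\notin C_j'$, then $i\notin B_{j,u}$ for two values of $u$. For each of these, $\gamma(j,u,v)\in S$ for two values of $v$. Thus $j$ is $S$-bad, which happens for at most $\lfloor s/2\rfloor$ indices $j$.
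\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:averaging}]
Choose an integer $k\ge2$ with $64Tk^{-\beta}/(1-2^{-\beta})\le\eta$, and let $\epsilon=1/(41k^8)$. Let $\D_0$ be the hereditary family generated by $C_1,\dots,C_m$, and define
\[
s_0=\lfloor\epsilon m\rfloor,\qquad s_{l+1}=\lfloor s_l/2\rfloor,\qquad
k_l=2^{\lfloor l/8\rfloor}k,\qquad \D_{l+1}=(\D_l^{[k_l]})^{[k_l]}.
\]
Then $41k_l^8s_l\le m$ for all $l$. Let $n$ be least with $s_n=0$. By Lemma~\ref{lem:halving} and induction, there is an $(m,s_l)$-cover in $\D_l$ for each $l\le n$. Hence $I\in\D_n$ and $\Delta(\D_n)=0$. Lemma~\ref{lem:step} now gives
\[
\Delta(\D_0)\le\sum_{l\ge0}8Tk_l^{-\beta}=\frac{64Tk^{-\beta}}{1-2^{-\beta}}\le\eta.\qedhere
\]
\end{proof}

\section{Spaces of non-trivial type}\label{sec:type}

The linear and the non-linear triviality theorems both follow from the next lemma, which assumes no continuity.

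\begin{lem}\label{lem:key}
Let $\phi$ be a pathological submeasure, let $X$ have non-trivial type, and let $F\colon S(\phi,\Z)\to X$ be bounded. For all $\delta,\eta>0$ there are $h\in S(\phi,\Z)$ and
\[
y\in\conv F(h+V_\delta),\qquad z\in\conv F(h+\one+V_\delta)
\]
such that $\|y-z\|\le\eta$.
\end{lem}

\begin{proof}
We may assume that $F$ is bounded by $1$. Let $X$ have type $p>1$. Choose $\epsilon\le\delta$ as in Theorem~\ref{thm:averaging} for $\eta/8$, and then $C_1,\dots,C_m$ as in Proposition~\ref{prop:cover}. Let $I$ be the finite partition of $\Omega$ generated by these sets. We regard each $C_j$ as a subset of $I$, and $\Z^I$ as the subgroup of $S(\phi,\Z)$ of functions constant on the cells.

Choose $N$ with $(1-1/N)^{|I|}>1/2$. Give $Z=[N]^I$ the uniform measure, and let $f=F|_Z$. For the operator $P$ from Theorem~\ref{thm:averaging}, we have $\|Pf-E_If\|_p\le\eta/8$. By Markov's inequality,
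\[
Z'=\{h\in Z\mid\|Pf(h)-E_If\|>\eta/2\}
\]
has measure at most $1/4$. More than half of the points $h\in Z$ satisfy $h+\one\in Z$. Hence there is $h$ with $h,h+\one\in Z\setminus Z'$. Put $y=Pf(h)$ and $z=Pf(h+\one)$, so that $\|y-z\|\le\eta$.

If $A\subseteq C_j$ and $g\in Z$, then $E_Af(g)$ is an average of values $F(g+u)$ with $\supp u\subseteq C_j$. Thus $Pf(g)\in\conv F(g+V_\delta)$ for every $g\in Z$, which completes the proof.
\end{proof}

\begin{thm}\label{thm:type}
Let $\phi$ be a pathological submeasure and let $G$ be a topological group. Every weakly continuous representation of $S(\phi,G)$ or $L^0(\phi,G)$ on a Banach space $X$ of non-trivial type is trivial.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:basic}(ii), it suffices to show that $\pi(\one)$ is the identity whenever $\pi$ is a weakly continuous representation of $S(\phi,\Z)$ on $X$. By Lemma~\ref{lem:basic}(iii), $K=\sup_h\|\pi(h)\|$ is finite. Fix $x\in X$, a functional $x^*$ of norm at most $1$, and $\eta>0$. Choose $\delta>0$ such that, for all $u\in V_\delta$,
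\[
|x^*(\pi(u)x-x)|\le\eta,\qquad |x^*(\pi(\one+u)x-\pi(\one)x)|\le\eta.
\]
Apply Lemma~\ref{lem:key} to the orbit map of $x$, obtaining $h$, $y$ and $z$. The vectors
\[
\pi(-h)y\in\conv\pi(V_\delta)x,\qquad\pi(-h)z\in\conv\pi(\one+V_\delta)x
\]
are at distance at most $K\eta$. Therefore $|x^*(\pi(\one)x-x)|\le(K+2)\eta$. Since $\eta$ and $x^*$ were arbitrary, $\pi(\one)x=x$.
\end{proof}

\begin{thm}\label{thm:metric}
Let $\phi$ be a pathological submeasure and let $G$ be a topological group. Suppose that each point of a metric space $(M,d)$ has a neighborhood that embeds uniformly into a Banach space of non-trivial type. Then every continuous isometric action of $S(\phi,G)$ or $L^0(\phi,G)$ on $M$ is trivial.
\end{thm}

\begin{proof}
Let $x\in M$, and let $J$ be such an embedding of a neighborhood $W$ of $x$. After shrinking $W$, we may assume that $J$ is bounded. Choose $\delta_0>0$ with $V_{\delta_0}x\subseteq W$, and let $a\in V_{\delta_0}$. By Lemma~\ref{lem:basic}(ii), $F(h)=J(a^hx)$ is defined for all $h\in S(\phi,\Z)$. It is uniformly continuous, since $d(a^{h+u}x,a^hx)=d(a^ux,x)$. Hence Lemma~\ref{lem:key} gives $\inf_h\|F(h+\one)-F(h)\|=0$. As $J^{-1}$ is uniformly continuous and $d(a^{h+\one}x,a^hx)=d(ax,x)$ for all $h$, we get $ax=x$. By Lemma~\ref{lem:basic}(i), the whole group fixes $x$.
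\end{proof}

\begin{cor}
Let $\phi$ be a pathological submeasure and let $G$ be a topological group. If the unit ball of a Banach space $X$ embeds uniformly into a space of non-trivial type, then every strongly continuous representation of $L^0(\phi,G)$ on $X$ is trivial.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:basic}, it suffices to treat a bounded representation $\pi$ of $S(\phi,\Z)$. This is isometric for the equivalent norm $x\mapsto\sup_h\|\pi(h)x\|$, so Theorem~\ref{thm:metric} applies.
\end{proof}

The corollary covers all closed subspaces of $L^1$, since the metric $\|x-y\|_1^{1/2}$ is Hilbertian.

\section{Reflexive spaces of cotype two}\label{sec:reflexive}

We construct a pathological submeasure whose associated metric spaces have the two properties below. We then show that any metric space with these properties embeds equivariantly into a reflexive space of cotype~$2$.

\begin{definition}
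Let $(M,d)$ be a metric space with $d\le1$. Following Krivine and Maurey~\cite{KM}, we call $M$ \emph{stable} if
\[
\lim_{i\to\mathcal U}\lim_{j\to\mathcal V}d(x_i,z_j)=\lim_{j\to\mathcal V}\lim_{i\to\mathcal U}d(x_i,z_j)
\]
for all sequences $(x_i),(z_j)$ in $M$ and all ultrafilters $\mathcal U,\mathcal V$ on $\N$. For a finitely supported probability measure $\nu$ on $M$, define a pseudometric $\rho_\nu\le d$ by
\[
\rho_\nu(z,w)=\int|d(x,z)-d(x,w)|\,\mathrm d\nu(x).
\]
We say that $M$ has \emph{bounded entropy} if, for every $r>0$, there is $n(r)\in\N$ such that, for every $\nu$, the set $M$ is covered by $n(r)$ closed $\rho_\nu$-balls of radius $r$.
\end{definition}

\subsection*{The submeasure}
The finite set systems below are those of Tops\o e's example~\cite{Top}, and the passage to a product follows the pattern of Davies and Rogers~\cite{DR}. We take a square root at each level, so that bounded multiplicative errors at deep levels have almost no effect at the top.

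For $n\ge1$, let $r_n=2^{n2^n}$, and let $\Omega_n$ be the set of $r_n$-element subsets of $[2r_n]$. For $u\in[0,\infty)^{\Omega_n}$, put
\[
N_n^*(u)=\inf\Bigl\{\sum_{j=1}^{2r_n}\sqrt{c_j}\Bigm| c_j\ge0,\ u(S)\le\sum_{j\in S}c_j\text{ for all }S\in\Omega_n\Bigr\}.
\]
This functional is monotone, subadditive, and homogeneous of degree $1/2$, and $N_n^*(u)\ge\sqrt{\max u}$. If $(c_j)$ is admissible for $\one$, then fewer than $r_n$ of the $c_j$ are smaller than $1/r_n$. Hence $N_n^*(\one)\ge\sqrt{r_n}$. The normalized functional $N_n=N_n^*/N_n^*(\one)$ therefore satisfies
\begin{equation}\label{eq:small}
N_n(0)=0,\qquad N_n(\one)=1,\qquad N_n(\one_{\{S\mid j\in S\}})\le r_n^{-1/2}\quad(j\in[2r_n]).
\end{equation}

For $0\le n<l$, define $\Phi_{n,l}$ on non-negative functions on $\Omega_{n+1}\times\dots\times\Omega_l$ by applying $N_l$ in the last variable, then $N_{l-1}$ in the preceding one, and so on. It is monotone, subadditive, and homogeneous of degree $2^{n-l}$. If a clopen set $A\subseteq\prod_{i>n}\Omega_i$ depends only on the coordinates up to $l$, put $\phi_n(A)=\Phi_{n,l}(\one_A)$. By the first two identities in~\eqref{eq:small}, this does not depend on $l$. Thus $\phi_n$ is a strictly positive submeasure of total mass $1$. We set
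\[
\Omega=\prod_{n\ge1}\Omega_n,\qquad\phi_*=\phi_0.
\]
For a non-empty set $Y$, let $M(Y)$ be the set of locally constant maps $\Omega\to Y$, with the metric $d(x,z)=\phi_*(\{\omega\mid x(\omega)\ne z(\omega)\})$.

\begin{prop}\label{prop:example}
The submeasure $\phi_*$ is pathological. For every non-empty set $Y$, the space $M(Y)$ is stable and has bounded entropy.
\end{prop}

\begin{proof}
By~\eqref{eq:small} and homogeneity, each of the $2r_n$ sets $\{\omega\mid j\in\omega_n\}$ has submeasure at most $r_n^{-2^{-n}}=2^{-n}$. Every point lies in exactly $r_n$ of them. So a measure $\mu\le\phi_*$ satisfies $\mu(\Omega)\le2^{1-n}$ for all $n$, and $\phi_*$ is pathological.

Fix $n\ge1$, and write $\Sigma=\Omega_1\times\dots\times\Omega_n$, $\Phi=\Phi_{0,n}$ and $\alpha=2^{-n}$. For $v\in\Sigma$, let $d_v(x,z)$ be the $\phi_n$-submeasure of the section of $\{x\ne z\}$ over $v$. Each $d_v$ is a pseudometric bounded by $1$, and
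\[
d(x,z)=\Phi\bigl((d_v(x,z))_{v\in\Sigma}\bigr).
\]
For $u,u'\in[0,1]^\Sigma$, $K\ge1$ and $\eta\ge0$, the properties of $\Phi$ give
\begin{equation}\label{eq:damping}
u\le Ku'+\eta\one\quad\Longrightarrow\quad\Phi(u)\le\Phi(u')+(K^\alpha-1)+\eta^\alpha.
\end{equation}
In particular, $\Phi$ is continuous on $[0,1]^\Sigma$.

\emph{Stability.} In the inequality
\[
d_v(x_i,z_j)\le d_v(x_i,z_{j'})+d_v(x_{i'},z_{j'})+d_v(x_{i'},z_j),
\]
take limits successively in $j'$, $i$, $j$, $i'$, using $\mathcal U$ for $i,i'$ and $\mathcal V$ for $j,j'$. This yields $\lim_j\lim_id_v(x_i,z_j)\le3\lim_i\lim_jd_v(x_i,z_j)$. By continuity of $\Phi$ and~\eqref{eq:damping},
\[
\lim_j\lim_id(x_i,z_j)\le\lim_i\lim_jd(x_i,z_j)+3^\alpha-1.
\]
Let $n\to\infty$. The reverse inequality follows by exchanging the two sequences.

\emph{Bounded entropy.} We use a version of the density nets of~\cite{CDG}. Fix $\nu$, an integer $L\ge1$ and $v\in\Sigma$, and put $\eta=2^{-L}$. Write $B(w,t)$ for the closed $d_v$-ball. For each $t\in\{\eta,2\eta,4\eta,\dots,1\}$, choose a maximal disjoint family of balls of radius $t$ and $\nu$-measure at least $\eta$. It has at most $2^L$ members. Given $w$, let $t$ be the least radius in the list with $\nu(B(w,t))\ge\eta$. Label $w$ by $t$ together with a member of the corresponding family that meets $B(w,t)$. There are at most $(L+1)2^L$ labels.

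If $z$ has the same label as $w$, then $d_v(z,w)\le4t$. Moreover, either $t=\eta$ or $\nu(B(w,t/2))<\eta$. So all $x$ outside a set of measure at most $\eta$ satisfy $t\le2d_v(x,w)+\eta$, and hence
\[
d_v(x,z)\le9d_v(x,w)+4\eta.
\]
Suppose now that $z$ and $w$ have the same label for every $v\in\Sigma$. Applying the last inequality in both directions, and then~\eqref{eq:damping}, we get
\[
\rho_\nu(z,w)\le(9^\alpha-1)+(4\eta)^\alpha+2|\Sigma|\eta.
\]
Given $r>0$, choose first $n$ and then $L$ so that the right-hand side is at most $r$. Then $M(Y)$ is a union of at most $((L+1)2^L)^{|\Sigma|}$ sets of $\rho_\nu$-diameter at most $r$. This number does not depend on $\nu$.
\end{proof}

\subsection*{The Banach space}
It is known that stable invariant metrics yield representations on reflexive spaces~\cite{BBF}. Bounded entropy will let us obtain cotype~$2$ as well.

We use three classical facts.
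\begin{itemize}
\item[(W1)] A bounded set $K\subseteq\ell^\infty(M)$ is relatively weakly compact if and only if it has the \emph{double limit property}: the two iterated ultrafilter limits of $h_i(z_j)$ agree for all sequences $(h_i)$ in $K$ and $(z_j)$ in $M$ (Grothendieck~\cite{Gro}).
\item[(W2)] The absolutely convex hull of a relatively weakly compact subset of a Banach space is relatively weakly compact (Krein).
\item[(W3)] A subset of a Banach space is relatively weakly compact if, for each $\eta>0$, it lies within distance $\eta$ of a relatively weakly compact set (Grothendieck; see~\cite[Chapter~XIII]{Die}).
\end{itemize}
We also use the standard Riesz products. For $u\in\R^n$ with $\|u\|_2\le1$, let $R_u(\xi)=\operatorname{Im}\prod_j(1+\mathrm i\xi_ju_j)$. Every subproduct has modulus at most $\sqrt{\mathrm e}<2$. Hence, for $u,u'$ in the Euclidean unit ball,
\begin{equation}\label{eq:riesz}
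|R_u|\le2,\qquad|R_u-R_{u'}|\le2\|u-u'\|_1,\qquad\E\,\xi_jR_u=u_j.
\end{equation}

Fix a stable metric space $(M,d)$ of bounded entropy, with $d\le1$. A \emph{modulus} is a continuous, concave, non-decreasing function $\kappa\colon[0,\infty)\to[0,\infty)$ with $\kappa(0)=0$. Let $K_\kappa$ be the set of all $h\colon M\to[-1,1]$ for which there is a finitely supported probability measure $\nu$ with
\[
|h(z)-h(w)|\le\kappa(\rho_\nu(z,w))\qquad(z,w\in M).
\]
This set is symmetric and invariant under the surjective isometries of $M$. It is convex, because $\kappa$ is concave and $\rho_\nu$ is affine in $\nu$. For $\mu\in\ell^1(M)$, put
\[
|\mu|_\kappa=\sup_{h\in K_\kappa}\langle\mu,h\rangle\le\|\mu\|_1.
\]
Let $X_\kappa\subseteq\ell^\infty(K_\kappa)$ be the Hausdorff completion of $\ell^1(M)$ for this seminorm. We write $\delta_z$ for the unit vectors of $\ell^1(M)$.

The second half of the next proof is an interpolation argument in the manner of Davis, Figiel, Johnson and Pe\l czy\'nski~\cite{DFJP}.

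\begin{lem}\label{lem:compact}
If $\kappa,\kappa'$ are moduli with $\kappa'\ge\kappa+\sqrt{2\kappa}$, then the natural contraction $X_{\kappa'}\to X_\kappa$ is weakly compact.
\end{lem}

\begin{proof}
By stability, the family of functions $|d(x,\cdot)-c|$, for $x\in M$ and $c\in[0,1]$, has the double limit property. Its convex hull contains all functions $\rho_\nu(w,\cdot)$, so these too have the double limit property, by (W1) and (W2). For fixed $r>0$, the same then holds for the family of all functions
\[
\min_{l\le n(r)}\bigl(c_l+\kappa(\rho_\nu(w_l,\cdot))\bigr)\qquad(|c_l|\le1,\ w_l\in M,\ \nu\text{ arbitrary}).
\]
Each $h\in K_\kappa$ is uniformly within $2\kappa(r)$ of such a function: take its measure $\nu$, an $r$-net $(w_l)$ for $\rho_\nu$, and $c_l=h(w_l)$. Hence $K_\kappa$ has the double limit property. By (W1), with the roles of $M$ and $K_\kappa$ exchanged, $\{\delta_z\mid z\in M\}$ is relatively weakly compact in $X_\kappa$. By (W2), so is the image $B$ of the unit ball of $\ell^1(M)$.

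Let $t\ge1$, and consider the seminorm
\[
q_t(\mu)=\inf\{t|\mu-\mu'|_\kappa+t^{-1}\|\mu'\|_1\mid\mu'\in\ell^1(M)\}.
\]
We claim that $q_t(\mu)\le|\mu|_{\kappa'}$. By the Hahn--Banach theorem, $q_t(\mu)=\langle\mu,h\rangle$ for some $h\in\ell^\infty(M)$ with $\|h\|_\infty\le1/t$ and $|\langle\cdot,h\rangle|\le t|\cdot|_\kappa$. By the bipolar theorem, $h$ is the pointwise limit of a net $(th_i)$ with $h_i\in K_\kappa$. Truncate each $th_i$ at $\pm1/t$. The truncated functions still converge pointwise to $h$. They belong to $K_{\kappa'}$, because $\min\{t\kappa,2/t\}\le\sqrt{2\kappa}$. This proves the claim.

It follows that the image of the unit ball of $X_{\kappa'}$ lies within distance $2/t$ of $2tB$. Now apply (W3).
\end{proof}

\begin{lem}\label{lem:cotype}
For every modulus $\kappa$ there is a modulus $\tilde\kappa$ such that, for all $\mu_1,\dots,\mu_n\in\ell^1(M)$,
\[
\Bigl(\sum_j|\mu_j|_\kappa^2\Bigr)^{1/2}\le5\,\E\Bigl|\sum_j\xi_j\mu_j\Bigr|_{\tilde\kappa}.
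\]
\end{lem}

\begin{proof}
We argue by chaining. For $l\ge1$, choose $t_l>0$ with $2\kappa(2t_l)\le4^{-l}$, and put $L_l=2n(t_l)/t_l$. With $L_0=0$, define the modulus
\[
\tilde\kappa(t)=\sum_{l\ge0}\min\{6\cdot2^{-l},\,4(L_l+L_{l+1})t\}.
\]

Let $h_1,\dots,h_n\in K_\kappa$, with associated measures $\nu_j$, and let $\sum_ja_j^2=1$. Put $\nu=\sum_ja_j^2\nu_j$, $\rho=\rho_\nu$, and $H(z)=(a_jh_j(z))_{j\le n}$. Then $\|H(z)\|_2\le1$, and concavity gives
\begin{equation}\label{eq:H}
\|H(z)-H(w)\|_2^2\le2\sum_ja_j^2\kappa(\rho_{\nu_j}(z,w))\le2\kappa(\rho(z,w)).
\end{equation}
Choose a $t_l$-net $W_l$ for $\rho$ with at most $n(t_l)$ points. For $z\in M$, let $\theta_l^z$ be the probability vector on $W_l$ proportional to $w\mapsto\max\{2t_l-\rho(z,w),0\}$. The normalizing sum is at least $t_l$, so
\[
\|\theta_l^z-\theta_l^{z'}\|_1\le L_l\,\rho(z,z').
\]
By~\eqref{eq:H}, we have $\|H(w)-H(z)\|_2\le2^{-l}$ whenever $\theta_l^z(w)>0$.

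For $u\in\R^n$, let $\Lambda(u)=\|u\|_2R_{u/\|u\|_2}$, with $\Lambda(0)=0$. By~\eqref{eq:riesz}, $\|\Lambda(u)\|_\infty\le2\|u\|_2$ and $\E\,\xi_j\Lambda(u)=u_j$. Define maps from $M$ to $\ell^\infty(\{\pm1\}^n)$ by
\begin{align*}
F_0(z)&=\sum_{w\in W_1}\theta_1^z(w)\,\Lambda(H(w)),\\
F_l(z)&=\sum_{w\in W_l}\sum_{w'\in W_{l+1}}\theta_l^z(w)\,\theta_{l+1}^z(w')\,\Lambda(H(w')-H(w))\qquad(l\ge1).
\end{align*}
Then $\|F_0(z)\|_\infty\le2$, and $\|F_l(z)\|_\infty\le3\cdot2^{-l}$ for $l\ge1$. All values of $\Lambda$ in these sums have norm at most $4$, so $F_l$ is $4(L_l+L_{l+1})$-Lipschitz for $\rho$. Consequently, $F=\sum_{l\ge0}F_l$ satisfies
\[
\|F(z)\|_\infty\le5,\qquad\|F(z)-F(z')\|_\infty\le\tilde\kappa(\rho(z,z')).
\]
Thus $F_\xi\colon z\mapsto F(z)(\xi)$ belongs to $5K_{\tilde\kappa}$ for each $\xi$. The series for $\E\,\xi_jF_\xi(z)$ telescopes, and we obtain
\[
\E\,\xi_jF_\xi(z)=\lim_{l\to\infty}\sum_{w\in W_l}\theta_l^z(w)\,a_jh_j(w)=a_jh_j(z).
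\]
Therefore
\[
\sum_ja_j\langle\mu_j,h_j\rangle=\E\Bigl\langle\sum_j\xi_j\mu_j,F_\xi\Bigr\rangle\le5\,\E\Bigl|\sum_j\xi_j\mu_j\Bigr|_{\tilde\kappa}.
\]
Take the supremum over $(h_j)$ and $(a_j)$.
\end{proof}

\begin{prop}\label{prop:space}
Let $(M,d)$ be a stable metric space of bounded entropy, with $d\le1$. There are a reflexive Banach space $X$ of cotype $2$ with constant $5\sqrt2$ and a uniformly continuous map $z\mapsto\delta_z$ from $M$ to $X$ such that
\begin{itemize}
\item[(i)] $\|\delta_z-\delta_w\|\ge d(z,w)$, and the vectors $\delta_z$ span a dense subspace;
\item[(ii)] for each surjective isometry $g$ of $M$, the map $\delta_z\mapsto\delta_{gz}$ extends to an element of $\Iso(X)$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\kappa_0(t)=t$ and $\kappa_{k+1}=\kappa_k+\sqrt{2\kappa_k}+\tilde\kappa_k$. Let $X$ be the Hausdorff completion of $\ell^1(M)$ for
\[
\|\mu\|=\Bigl(\sum_{k\ge0}2^{-k}|\mu|_{\kappa_k}^2\Bigr)^{1/2}.
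\]
Invariance of the sets $K_{\kappa_k}$ gives (ii). Since $d(z,\cdot)\in K_{\kappa_0}$ and $\rho_\nu\le d$,
\[
d(z,w)^2\le\|\delta_z-\delta_w\|^2\le\sum_k2^{-k}\min\{2,\kappa_k(d(z,w))\}^2.
\]
This gives (i) and uniform continuity. By Lemma~\ref{lem:cotype} and Minkowski's inequality,
\[
\sum_j\|\mu_j\|^2\le25\sum_k2^{-k}\Bigl(\E\Bigl|\sum_j\xi_j\mu_j\Bigr|_{\kappa_{k+1}}\Bigr)^2
\le50\Bigl(\E\Bigl\|\sum_j\xi_j\mu_j\Bigr\|\Bigr)^2.
\]

Finally, $X$ is a closed subspace of a weighted $\ell^2$-sum of the spaces $X_{\kappa_k}$. The $k$-th coordinate map on $X$ factors through $X_{\kappa_{k+1}}\to X_{\kappa_k}$, so it is weakly compact by Lemma~\ref{lem:compact}. Every bounded sequence in $X$ thus has a subsequence that converges weakly in each coordinate, and hence weakly in the $\ell^2$-sum. By the Eberlein--\v Smulian theorem, $X$ is reflexive.
\end{proof}

\begin{thm}\label{thm:reflexive}
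Let $G$ be a topological group. There are a reflexive Banach space $X$ of cotype $2$ and a continuous homomorphism $\pi\colon L^0(\phi_*,G)\to\Iso(X)$ such that
\begin{itemize}
\item[(i)] $\pi$ is non-trivial if $G$ has a proper open subgroup;
\item[(ii)] $\pi$ is a topological embedding if $G$ is non-archimedean.
\end{itemize}
\end{thm}

\begin{proof}
Let $H$ be an open subgroup of $G$. The group $S(\phi_*,G)$ acts pointwise on $M(G/H)$ by isometries. The action is continuous, since each element of $M(G/H)$ takes finitely many values and these have open stabilizers. Propositions~\ref{prop:example} and~\ref{prop:space} give a strongly continuous isometric representation $\pi_H$ on a space $X_H$. If $x_H\in X_H$ corresponds to the constant function with value $H$, then
\begin{equation}\label{eq:lower}
\|\pi_H(a)x_H-x_H\|\ge\phi_*(\{\omega\mid a(\omega)\notin H\}).
\end{equation}

Let $\pi$ be the direct sum of the $\pi_H$, acting on the $\ell^2$-sum $X$ of the $X_H$. This space is reflexive, and it has cotype $2$ because the cotype constants of the summands are bounded. As $\Iso(X)$ is Hausdorff and Ra\u{\i}kov complete, $\pi$ extends to $L^0(\phi_*,G)$. Assertion (i) follows from~\eqref{eq:lower}. If $G$ is non-archimedean, then~\eqref{eq:lower} shows that $\pi$ induces the topology of $S(\phi_*,G)$. Its extension to the Hausdorff completion is then an embedding; see~\cite[Propositions~3.6.12 and~3.6.13]{AT}.
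\end{proof}

\section{Locally compact targets}\label{sec:lc}

Theorem~\ref{thm:reflexive} has no analogue for $G=\R$. To see this, we combine a smoothing argument, in the spirit of the work of Mendel and Naor on metric cotype~\cite{MN}, with the following theorem.

\begin{thm}[Kalton--Roberts~\cite{KR}]\label{thm:KR}
Let $\psi$ be a submeasure. Suppose that for each $c>0$ there is a bound on the size of a disjoint family of sets of submeasure greater than $c$. Then there is a measure $\mu$ such that, for all sequences $(A_k)$, we have $\psi(A_k)\to0$ if and only if $\mu(A_k)\to0$.
\end{thm}

\begin{prop}\label{prop:real}
Let $\phi$ be a pathological submeasure. Let $G$ be a topological group in which the continuous one-parameter subgroups generate a dense subgroup. Then every strongly continuous representation of $S(\phi,G)$ or $L^0(\phi,G)$ on a Banach space $X$ of cotype $2$ is trivial.
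\end{prop}

\begin{proof}
Each continuous homomorphism $\R\to G$ induces a continuous homomorphism $S(\phi,\R)\to S(\phi,G)$, and the images of these generate a dense subgroup. So it suffices to consider a representation $\pi$ of $S(\phi,\R)$. By Lemma~\ref{lem:basic}(iii), we may renorm $X$ to make $\pi$ isometric. Let $C$ be a cotype $2$ constant for the new norm. Fix a unit vector $x$, and put
\[
\psi(A)=\sup_{|g|\le\one_A}\|\pi(g)x-x\|,\qquad
\kappa(t)=\sup_{\|g\|_\infty\le t}\|\pi(g)x-x\|.
\]
Then $\psi$ is a submeasure. By continuity, $\psi(A)\to0$ as $\phi(A)\to0$, and $\kappa(t)\to0$ as $t\to0$.

We verify the hypothesis of Theorem~\ref{thm:KR}. Given $c>0$, choose $s>0$ with $\kappa(2s)\le c/4$. Let $\theta$ be a probability density that is the square of a smooth function supported in $[-s,s]$. Then $J=\int_{\theta>0}(\theta')^2/\theta$ is finite and positive.

Suppose that $A_1,\dots,A_n$ are disjoint and $\psi(A_j)>c$ for all $j$. Choose $g_j$ with $|g_j|\le\one_{A_j}$ and $\|\pi(g_j)x-x\|>c$. For $t\in\R^n$ and $z\in X$, define
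\[
U(t)=\pi\Bigl(\sum_jt_jg_j\Bigr),\qquad Qz=\int_{\R^n}U(t)z\prod_j\theta(t_j)\,\mathrm dt.
\]
The operator $Q$ is a contraction commuting with $U$, and $t\mapsto U(t)Qz$ is smooth. Its derivative at $0$ in the direction $v$ is
\[
D_vQz=-\int U(t)z\Bigl(\sum_jv_j\frac{\theta'(t_j)}{\theta(t_j)}\Bigr)\prod_j\theta(t_j)\,\mathrm dt.
\]
Under the product density, the variables $\theta'(t_j)/\theta(t_j)$ are independent, with mean zero and variance $J$. Hence $\|D_vQ\|\le\sqrt J\,\|v\|_2$.

Put $y=Q^2x$. Then $\|y-x\|\le\kappa(2s)\le c/4$. So, for each standard basis vector $e_j$,
\[
\|D_{e_j}y\|\ge\|U(e_j)y-y\|\ge c/2.
\]
For $v\in\{\pm1\}^n$ and $\tau>0$, we have $\|U(\tau v)y-y\|\le\kappa(\tau)$ and $\|D_v^2y\|=\|(D_vQ)^2x\|\le Jn$. Taylor's formula gives $\|D_vy\|\le\kappa(\tau)/\tau+\tau Jn/2$. Since $D_vy=\sum_jv_jD_{e_j}y$, the cotype inequality yields
\[
\frac{c\sqrt n}{2}\le C\Bigl(\frac{\kappa(\tau)}{\tau}+\frac{\tau Jn}{2}\Bigr).
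\]
Take $\tau=\eta/\sqrt n$ with $\eta=c/(2CJ)$. We obtain $\kappa(\eta/\sqrt n)\ge c\eta/(4C)$, which bounds $n$ independently of the sets $A_j$.

Let $\mu$ be the measure from Theorem~\ref{thm:KR}. Then $\mu(A)\to0$ as $\phi(A)\to0$. The covers in Proposition~\ref{prop:cover} satisfy $(1-\epsilon)\mu(\Omega)\le\max_j\mu(C_j)$, so $\mu=0$. Hence $\psi=0$. The functions bounded by $1$ generate $S(\phi,\R)$, so $x$ is fixed.
\end{proof}

\begin{thm}\label{thm:range}
Let $G$ be a non-trivial locally compact Hausdorff group and let $1\le p\le2\le q\le\infty$. If $p>1$, or if $q=2$ and $G$ is connected, then for every pathological $\phi$ all strongly continuous representations of $L^0(\phi,G)$ on spaces of type $p$ and cotype $q$ are trivial. In all other cases, $L^0(\phi_*,G)$ has a non-trivial strongly continuous isometric representation on such a space.
\end{thm}

\begin{proof}
If $p>1$, apply Theorem~\ref{thm:type}. In a connected locally compact group, the one-parameter subgroups generate a dense subgroup~\cite[Chapter~4]{HM}. So Proposition~\ref{prop:real} applies if $q=2$ and $G$ is connected.

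Now let $p=1$. If $G$ is disconnected, then it has a proper open subgroup~\cite[Theorem~7.8]{HR}, and Theorem~\ref{thm:reflexive}(i) applies. Finally, let $q>2$. The group $L^0(\phi_*,G)$ is Hausdorff and contains a copy of $G$, so it carries a non-zero continuous left-invariant pseudometric. It acts continuously, isometrically and non-trivially on the associated metric space. Proposition~\ref{prop:universal} turns this action into the required representation.
\end{proof}

\appendix

\section{Spaces of finite cotype}\label{app}

It is shown in~\cite{Univ} that Lipschitz-free spaces over snowflaked metric spaces have finite cotype. For completeness, we prove the variant used above.

\begin{prop}\label{prop:universal}
Every metric space $(M,d)$ embeds uniformly into a Banach space $X$ that has cotype $q$ for all $q>2$. The embedding can be chosen so that its image spans a dense subspace and every surjective isometry of $M$ extends to an element of $\Iso(X)$.
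\end{prop}

\begin{proof}
For $\mu\in\ell^1(M)$ and $k\ge1$, let $|\mu|_k$ be the supremum of $\langle\mu,h\rangle$ over all $2^k$-Lipschitz functions $h\colon M\to[-1,1]$. Let $X$ be the Hausdorff completion for $\|\mu\|=\sum_kk^{-2}|\mu|_k$. This seminorm is invariant under the surjective isometries of $M$, and
\[
\|\delta_z-\delta_w\|=\sum_kk^{-2}\min\{2,2^kd(z,w)\}.
\]
So $z\mapsto\delta_z$ is a uniform embedding.

Let $n\le4^m$, let $h_1,\dots,h_n\colon M\to[-1,1]$ be $2^k$-Lipschitz, and put $u(z)=(h_j(z)/\sqrt n)_j$. By~\eqref{eq:riesz}, each function $z\mapsto\frac12R_{u(z)}(\xi)$ is bounded by $1$ and $2^{k+m}$-Lipschitz, and $\E\,\xi_jR_{u(z)}=h_j(z)/\sqrt n$. Hence $\sum_j|\mu_j|_k\le2\sqrt n\,\E|\sum_j\xi_j\mu_j|_{k+m}$. Summing over $k$ with weights $k^{-2}$ gives
\[
\sum_{j\le n}\|\mu_j\|\le2(m+1)^2\sqrt n\;\E\Bigl\|\sum_{j\le n}\xi_j\mu_j\Bigr\|.
\]
Arrange a finite sequence $(\mu_j)$ by decreasing norm, and apply this to its initial segments. Deleting terms does not increase a Rademacher average. Therefore
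\[
\|\mu_n\|\le Cn^{-1/2}\log^2(n+1)\,\E\Bigl\|\sum_j\xi_j\mu_j\Bigr\|
\]
for an absolute constant $C$. The coefficients are $q$-summable for every $q>2$.
\end{proof}

\end{document}
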